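\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ma{\mathsf{a}}
\def\mb{\mathsf{b}}
\def\mc{\mathsf{c}}
\def\me{\mathsf{e}}
\def\eps{\varepsilon}
\def\Hu{H^{\mathrm{u}}}

\title{\bf Highly Connected $(4k+1)$-Manifolds as Links of Hypersurface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The link of an isolated hypersurface singularity is highly connected and bounds a parallelizable manifold. We prove the converse in every dimension $4k+1\geq 9$ for all manifolds that are not rational homology spheres, and also for the rational homology spheres whose homology has no element of order four. The singularities are given by explicit equations of corank three.
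\end{abstract}

\section*{Introduction}

The topology of an isolated singularity is described by its link, and it is a basic problem to decide which manifolds arise in this way, see~\cite[Problem~1]{Kollar13}. For hypersurfaces there are two classical restrictions, both due to Milnor~\cite{Milnor68}. If $f:(\C^n,0)\to(\C,0)$ has an isolated critical point, then its link is an $(n-3)$-connected manifold of dimension $2n-3$, and it bounds a parallelizable manifold. One would like to know whether there are any others.

We study this question for $n=2k+2\geq 6$, that is, for links of dimension $4k+1\geq 9$. The candidates were classified by Wall~\cite{Wall62,Wall67}, see also Durfee~\cite{Durfee71}. They are the boundaries of handlebodies attached to alternating lattices with a quadratic refinement $q$ modulo $2$. The homology does not determine the manifold. One also needs either an Arf invariant or the position of $q$ with respect to the $2$-primary torsion. The latter is a number $\ell\in\{0,1,\ldots,\infty\}$, which we call the \emph{height}.

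Let us recall what is known about their realization. Brieskorn~\cite{Brieskorn66} showed that all homotopy spheres among the candidates are links. The computations of Durfee and Kauffman~\cite{DK75} give those with middle homology $\Z$. These are $S^{2k}\times S^{2k+1}$, its connected sum with the Kervaire sphere, and the unit tangent bundle of $S^{2k+1}$. For every $b\geq1$ there are at most three candidates with middle homology $\Z^b$, and Boyer and Galicki~\cite[Th.~2]{BG06} proved that one of them is the link of a Brieskorn--Pham polynomial, without deciding which one for $b\geq2$. Many individual links with torsion have been computed, but we know of no realization theorem in which the torsion and the form $q$ are prescribed.

\vspace{0.25cm}

We prove here that \emph{a closed manifold of dimension $4k+1\geq 9$ which is not a rational homology sphere is the link of an isolated hypersurface singularity if and only if it is $(2k-1)$-connected and bounds a parallelizable manifold}, see Theorem~\ref{main}. Rational homology spheres of height $0$ or $1$ are realized too. Those of height at least $2$ are left open, except in dimension $13$, where $q$ plays no role.

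The proof has two parts. First, we perturb a polynomial that is singular along several lines, as in the work of Yomdin, L\^e, and Siersma~\cite{Yomdin74,Le80,Siersma90}. A cubic term makes the complement of the lines invisible in the homology of the link, so each line contributes an independent summand. Second, the summands have to be found. The difficult ones are those of finite height $\ell\geq2$, which we obtain from the monodromy of a hypergeometric family of surfaces.

\vspace{0.25cm}

In \S\ref{prelim} we collect the necessary facts on quadratic lattices, Seifert forms, and Newton diagrams. The construction and the proof of the theorem occupy \S\ref{mainTH}. Some consequences and explicit equations are given in \S\ref{app}. In \S\ref{why} we prove a restriction on the singularities that could realize the remaining manifolds.

\vspace{0.25cm}

Homology has integer coefficients, $\Z_2$ is the ring of $2$-adic integers, and $\Z/m$ is the cyclic group of order $m$. The coordinates of $\C^n$ are $x,v,z,u_1,\ldots,u_{n-3}$, and $u^2$ stands for $u_1^2+\cdots+u_{n-3}^2$.

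\section{Preliminaries}\label{prelim}

Throughout this section $n=2k+2$ with $k\geq2$.

\subsection{Quadratic lattices and handlebodies}

\begin{defi}
A \emph{quadratic lattice} $Q=(H,\lambda,q)$ consists of a free abelian group $H$ of finite rank, an alternating form $\lambda:H\times H\to\Z$, and a map $q:H\to\Z/2$ such that $q(a+a')=q(a)+q(a')+\lambda(a,a')$. We set
\begin{gather*}
G(Q):=\coker(\lambda:H\to H^*),\\
R_\ell:=\{a\in H\mid\lambda(a,H)\subset2^\ell\Z\},\qquad R_\infty:=\ker\lambda .
\end{gather*}
The \emph{height} of $Q$ is the largest $\ell\in\{1,2,\ldots,\infty\}$ such that $q|_{R_\ell}\neq0$, and it is $0$ if $q|_{R_1}=0$. In the latter case $q$ induces a non-degenerate quadratic form on $H/R_1$, whose Arf invariant is called the \emph{Arf invariant} of $Q$.
\end{defi}

The form $\lambda$ is the orthogonal sum of its radical $\Z^b$ and of planes $\langle e_i,f_i\rangle$ with $\lambda(e_i,f_i)=m_i>0$ and $m_1|m_2|\cdots$. Hence
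\begin{equation}\label{double}
G(Q)\cong\Z^b\oplus\Gamma\oplus\Gamma,\qquad \Gamma=\textstyle\bigoplus_i\Z/m_i .
\end{equation}
Modulo $2H$, on which $q$ vanishes, $R_\ell$ is spanned by the radical and the planes with $2^\ell|m_i$. So infinite height requires $b\geq1$, and a finite height $\ell\geq1$ is the $2$-adic valuation of some $m_i$. The height of an orthogonal sum is the maximum of the heights.

The plane with $\lambda(e,f)=1$ and $q(e)=q(f)=0$ is called \emph{hyperbolic}.

\begin{theo}[\cite{KM63,Smale62,Wall62}]\label{wall}
For every quadratic lattice $Q$ there is a handlebody $W(Q)$, unique up to diffeomorphism, obtained from the $(4k+2)$-ball by attaching $(2k+1)$-handles, with intersection form $\lambda$, and in which an embedded sphere of class $a$ has normal bundle $q(a)\cdot TS^{2k+1}$. Adding a hyperbolic plane to $Q$ does not change $\partial W(Q)$. The manifolds $\partial W(Q)$ are exactly the closed $(2k-1)$-connected $(4k+1)$-manifolds that bound a parallelizable manifold. \hfill$\Box$
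\end{theo}

Note that $H_{2k}(\partial W(Q))=G(Q)$. We only need the elementary half of the classification of these boundaries, and we include its proof.

\begin{lemma}\label{normal}
Suppose that $G(Q)\cong G(Q')$, that $Q$ and $Q'$ have the same height and, if this height is $0$, the same Arf invariant. Then $\partial W(Q)$ and $\partial W(Q')$ are diffeomorphic.
\end{lemma}

\begin{proof}
After adding hyperbolic planes, $Q$ and $Q'$ have the same numbers $b$ and $m_i$, with $m_1=1$. It suffices to bring $q$ to a normal form that depends only on the given invariants.

Under $SL_2(\Z)$ there are two types of planes: the \emph{plain} ones, which have a basis with $q(e_i)=q(f_i)=0$, and the \emph{marked} ones. For $m_i$ odd, a plane is marked if and only if $q(e_i)q(f_i)=1$. For $m_i$ even, $q$ is linear on the plane, which is marked if and only if this linear form is non-zero. For $i<j$ the substitution
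\[
e_j\mapsto e_j+(m_j/m_i)\,e_i,\qquad f_i\mapsto f_i-f_j
\]
preserves $\lambda$. If $q(f_j)=1$, it turns a marked plane $i$ into a plain one (for $m_i$ even, start from a basis with $q(e_i)=0$ and $q(f_i)=1$). Thus all planes before the $j$-th can be made plain as soon as $q$ is non-zero on the $j$-th.

In height $0$, let $j$ be the last index with $m_j$ odd. Then only the $j$-th plane may remain marked, and this is decided by the Arf invariant.

In finite height $\ell\geq1$, let $j$ be the last index such that $m_j$ has valuation $\ell$. The later planes are plain. If the $j$-th is plain too, there is a marked plane $i<j$ with $m_j/m_i$ odd, and the substitution with $q(e_i)=1$ marks the $j$-th. We end up with the $j$-th plane as the only marked one.

In infinite height, choose a basis of the radical on which $q$ takes the values $1,0,\ldots,0$. Adding its first vector to some of the $e_i$ and $f_i$ makes all planes plain.
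\end{proof}

\subsection{Seifert forms at the prime $2$}

Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point. Denote by $H=H(f)$ the middle homology of the Milnor fiber, by $M$ the monodromy, by $\Delta_f$ its characteristic polynomial, and by $L$ the Seifert form. The form $L$ is unimodular and, with suitable sign conventions, $L(Ma,a')=L(a',a)$. In particular, $M$ preserves $L$. The Milnor fiber is $W(Q(f))$, where $Q(f)=(H,\lambda,q)$ is given by
\[
\lambda(a,a')=L(a,a')-L(a',a)=L((1-M)a,a'),\qquad q(a)=L(a,a)\bmod 2,
\]
see~\cite{Milnor68,Levine66,DK75}. Hence
\[
G(f):=\coker(M-1)\cong G(Q(f)),\qquad R_\ell=\{a\mid Ma\equiv a\bmod 2^\ell\}.
\]
The notation $G(f)$ will also be used for $n$ odd.

There is an $L$-orthogonal decomposition $H\otimes\Z_2=\Hu\oplus H'$ such that, modulo $2$, the map $M-1$ is nilpotent on $\Hu=\Hu(f)$ and invertible on $H'$. The eigenvalues of $M$ on $\Hu$ are those whose order is a power of $2$, including the eigenvalue $1$. Let $\Delta'_f\in\Z[t]$ be the characteristic polynomial on $H'$. The following is a form of Levine's criterion~\cite{Levine66}.

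\begin{lemma}\label{levine}
The height of $Q(f)$ depends only on $(\Hu,L)$. If it is $0$, the Arf invariant of $Q(f)$ is the sum of those of $\Hu$ and $H'$, and the latter vanishes if and only if $\Delta'_f(1)\Delta'_f(-1)\equiv\pm1\bmod 8$.
\end{lemma}

\begin{proof}
Since $\lambda$ is unimodular on $H'$, only the last assertion needs a proof. On $H'$ the determinant of $\lambda$ is a square, so that of $L+{}^tL$ equals $\Delta'_f(1)\Delta'_f(-1)$ up to the square of a unit. An even unimodular $\Z_2$-lattice is a sum of planes of determinant $-1$ and Arf invariant $0$, and planes of determinant $3$ and Arf invariant $1$.
\end{proof}

\subsection{Newton diagrams}

A polynomial is \emph{non-degenerate} if, for every compact face of its Newton polyhedron, the corresponding face polynomial has no critical point with all coordinates non-zero. This holds when every compact face is a simplex that carries no monomials other than its vertices. Varchenko deduced the next result from A'Campo's formula~\cite{ACampo75}.

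\begin{theo}[\cite{Varchenko76}]\label{varchenko}
The characteristic polynomial of a non-degenerate isolated singularity in three variables is given by
\[
(t-1)\,\Delta(t)=\prod_\gamma\big(t^{m(\gamma)}-1\big)^{(-1)^{\dim\gamma}V(\gamma)} .
\]
Here $\gamma$ runs over the compact faces contained in a coordinate subspace of dimension $\dim\gamma+1$, while $m(\gamma)$ is the lattice distance from $\gamma$ to the origin and $V(\gamma)$ is its normalized volume. \hfill$\Box$
\end{theo}

For a simplex, $m(\gamma)V(\gamma)$ is the absolute value of the determinant of the vertices. For a triangle, $V(\gamma)$ is the greatest common divisor of the entries of the cross product of two sides. Recall also that adding the square of a new variable replaces $M$ by $-M$, see~\cite{ST71}.

\section{Statement and Proof of the Realization Theorem}\label{mainTH}

We first explain how to put several local pieces into one singularity. Then we construct the pieces, and the theorem is deduced at the end of the section.

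\subsection{Blocks and their assembly}

Fix an integer $d\equiv5\bmod6$, and give $x,z,v,u_i$ the weights $\frac1d,\frac1d,\frac13,\frac12$. In this subsection $n\geq6$ may have either parity.

\begin{defi}\label{block}
A \emph{block} of multiplicity $m$, where $2\leq m<d$, is a non-degenerate polynomial
\[
h=v^3+z^sx^m+z^{d+1}g(x,v,z),\qquad s:=d-m,
\]
such that every monomial $x^av^bz^c$ of $g$ satisfies $\frac am+\frac b3<1$, and one of them has $a=0$ and $b\leq1$.
\end{defi}

We shall see that the hypersurfaces $Y_z=\{h(\cdot,\cdot,z)+u^2=0\}\subset\C^{n-1}$ are smooth for small $z\neq0$. They are lower-weight deformations of a Brieskorn--Pham cone, so they have the homotopy type of its Milnor fiber and form a fibration over a small punctured disk. Let $\psi_h$ be the monodromy on $H_{n-2}(Y_z)$. Adding two squares does not change $\psi_h$.

\begin{defi}\label{assembled}
A polynomial $f$ is \emph{assembled} from the blocks $h_1,\ldots,h_N$ if the following conditions hold.
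\begin{enumerate}
\item $f=f_0+(\text{terms of weight}>1)$, where $f_0=P(x,z)+v^3+u^2$ and $P$ is a form of degree $d$, monic in $x$, with exactly $N$ multiple linear factors $x_1,\ldots,x_N$.
\item For each $i$ one has
\[
f=v^3+\varphi_i\,z^{s_i}x_i^{m_i}+\varphi'_i\,z^{d+1}g_i(x_i,v,z)+u^2,
\]
where $\varphi_i$ and $\varphi'_i$ are polynomials in $x_i/z$, $v$, $z$ with constant term $1$.
\end{enumerate}
\end{defi}

For instance, $f_h:=x^d+h+u^2$ is assembled from the single block $h$. Any blocks with $\sum m_i\leq d$ can be assembled. Indeed, choose $P$ such that $P(\xi,1)$ has roots $\xi_i$ of multiplicity $m_i$, the other roots being simple. Write $P=z^{s_i}x_i^{m_i}\chi_i(x/z)$, where $x_i$ is a multiple of $x-\xi_iz$ and $\chi_i(\xi_i)=1$. Then
\begin{equation}\label{equation}
f=P(x,z)+v^3+u^2+\sum_{i=1}^N\chi_i(x/z)\,z^{d+1}g_i(x_i,v,z)
\end{equation}
is a polynomial. It satisfies the second condition because $(x_i/z)^{m_i}$ divides $\chi_j(x/z)$ for $j\neq i$.

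\begin{prop}\label{assembly}
Let $f$ be assembled from $h_1,\ldots,h_N$. Then $f$ has an isolated critical point at the origin, and the following statements hold.
\begin{enumerate}
\item For $n$ even, $G(f)\cong\bigoplus_i\coker(\psi_{h_i}-1)$. For $n$ odd, this is true after inverting $3$.
\item For $n$ even, $(\Hu(f),L)$ is the orthogonal sum of the $(\Hu(f_{h_i}),L)$.
\item If $f'$ is assembled from $h_1',h_2,\ldots,h_N$ with the same form $P$, then $\Delta_{f'}/\Delta_f=\Delta_{f_{h'_1}}/\Delta_{f_{h_1}}$.
\end{enumerate}
\end{prop}

\begin{proof}
The singular locus of $f_0$ consists of the lines $x_i=v=u=0$.

\emph{Step 1. The behavior near a line.} Fix $i$, drop it from the notation, and put $\xi=x/z$. For $\theta\in[0,1]$, let $f^\theta$ be obtained by replacing $\varphi$ and $\varphi'$ with $1+\theta(\varphi-1)$ and $1+\theta(\varphi'-1)$. We claim that, for $(\xi,v,z,u)$ in a neighborhood of the origin independent of $\theta$, and for $z\neq0$,
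\begin{equation}\label{polar}
\partial_xf^\theta=\partial_vf^\theta=\partial_uf^\theta=0\quad\Longrightarrow\quad\re\big(z\,\partial_zf^\theta\cdot\overline{f^\theta}\big)>0 .
\end{equation}
Otherwise the curve selection lemma gives an analytic arc of counterexamples along which $(\xi,v,z)\to0$ and $u=0$. Restrict $h$ to those coordinates among $x,v,z$ that do not vanish identically on the arc. This restriction is non-zero. Indeed, if it were zero, then $x=v=0$ on the arc and $g$ would contain a monomial $vz^c$, so that $\partial_vf^\theta\neq0$.

Let $h_\gamma$ be the initial form of the restriction with respect to the orders of the coordinates along the arc, and let $\nu>0$ be its degree. Evaluate at the leading coefficients of the arc. The hypothesis in~\eqref{polar} gives $x\partial_xh_\gamma=v\partial_vh_\gamma=0$, so $z\partial_zh_\gamma\neq0$ by non-degeneracy. By Euler's relation, $h_\gamma\neq0$ and $z\partial_zf^\theta/f^\theta$ tends to $\nu/\ord z>0$. This contradiction proves~\eqref{polar}.

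\emph{Step 2. The open book.} Choose a semialgebraic sphere $\Sigma$ of class $C^3$ around the origin, invariant under the weighted circle action, transverse to the weighted dilations, and equal to $\{|z|=1\}$ near the lines. Let
\[
T_i=\big\{|z|=1,\ |x_i|^2+|v|^2+\|u\|^2\leq\eps^2\big\}\subset\Sigma
\]
with $\eps$ small, and let $X$ be the closure of $\Sigma\setminus\bigcup T_i$. Rescale $f$ by a weighted dilation, so that it is as close to $f_0$ on $\Sigma$ as we wish, and put $K=\Sigma\cap f^{-1}(0)$.

Because of the circle action, $\arg f_0$ defines an open book on $X$ and on $\partial X$. Hence $\arg f$ defines an isomorphic one. On $T_i$, condition~\eqref{polar} says that $K$ is regular and transverse to the fibers of $z$, and that $\arg f$ has no critical points. Thus the singularity is isolated and $\arg f$ is an open book on $\Sigma$. The embedded link does not depend on the semialgebraic spheres used to define it, by the usual curve selection argument~\cite[Ch.~2]{Looijenga84}. So we may use the page $F$ of this open book in place of the Milnor fiber.

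Let $F_i$, $F_X$, and $F_\partial$ be the intersections of $F$ with $T_i$, $X$, and $\partial X$. The same reasoning applies to all the functions $f^\theta$ on $T_i$. Therefore $F_i$, together with its monodromy and its embedding in $T_i$, depends only on the block $h_i$. An $(n-1)$-cycle in $T_i$ bounds in $T_i$. So the groups $H_{n-1}(F_i)$ are mutually orthogonal for $L$, and the form $L$ on each of them depends only on $h_i$.

\emph{Step 3. The exterior.} The monodromy $M_0$ of $v^3+u^2$ has characteristic polynomial
\[
\Phi(t)=t^2-(-1)^nt+1,
\]
and $\Phi(M_0^d)=0$ because $d$ is prime to $6$. The $d$-th power of the geometric monodromy of $f_0$ fixes $x$ and $z$.

The page of $f_0$ in $T_i$ retracts onto its part in $\partial T_i$, so $F_X$ is homotopy equivalent to the Milnor fiber of $f_0$. By Oka's theorem~\cite{Oka73}, this fiber is equivariantly the join of those of $P$ and of $v^3+u^2$. Hence $\Phi(M^d)$ annihilates the reduced homology of $F_X$.

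The space $F\cap\partial T_i$ fibers over the circle $|z|=1$, and the fiber is the Milnor fiber of $x^{m_i}+v^3+u^2$. By the Wang sequence, its homology groups in degrees $n-1$ and $n-2$ are a subgroup and a quotient of the middle homology of that fiber. So $\Phi(M^d)$ annihilates $H_{n-1}(F_\partial)$ and $H_{n-2}(F_\partial)$.

Now invert $\Phi(M^d)$ in the Mayer--Vietoris sequence. The map
\begin{equation}\label{local}
\textstyle\bigoplus_iH_{n-1}(F_i)\longrightarrow H_{n-1}(F)
\end{equation}
becomes an isomorphism, and the groups $H_{n-2}(F_i)$ become zero.

\emph{Step 4. Conclusion.} One has $\Phi(1)=1$ for $n$ even and $\Phi(1)=3$ for $n$ odd. In the second case we invert $3$. Then~\eqref{local} induces an isomorphism on the cokernels of $M-1$. After tensoring with $\Z_2$, it also induces an isomorphism on the parts where $M$ is unipotent modulo $2$. Applying this to $f$ and to each $f_{h_i}$ gives (2).

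Moreover, $M-1$ is invertible on $H_{n-2}(F_i)$. The Wang sequence of $\arg f$, the Thom isomorphism, and the Wang sequence of $z$ give in turn
\[
\coker\big(M-1\,|\,H_{n-1}(F_i)\big)\cong H_{n-1}(T_i\setminus K)\cong H_{n-2}(T_i\cap K)\cong\coker(\psi_{h_i}-1).
\]
For the last isomorphism take $\theta=0$. The terms coming from $g_i$ are then a small deformation of lower weight, so each fiber of $z$ on $T_i\cap K$ is a deformation retract of the corresponding $Y_z$. This proves (1).

Finally, (3) follows from the multiplicativity of the zeta function of the monodromy, since only the piece $F_1$ changes.
\end{proof}

From now on $n$ is even unless otherwise stated. The \emph{group} and the \emph{height} of a block $h$ are those of $Q(f_h)$. By Proposition~\ref{assembly}, assembling blocks adds their groups and takes the maximum of their heights.

The Newton diagram of $x^d+h$ is that of $h$ together with the triangle of $x^d$, $z^sx^m$, $v^3$. Indeed, a positive weight for which $x^d$ is minimal satisfies $\operatorname{wt}x\leq\operatorname{wt}z$, while one for which a monomial of $z^{d+1}g$ is minimal satisfies $\operatorname{wt}x>\operatorname{wt}z$. Theorem~\ref{varchenko} thus gives
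\begin{equation}\label{theta}
\Delta_{f_h}(t)=\pm\,\Phi(t)\,\Phi(t^d)^{s-1}\,\Theta_h(-t),\qquad\Phi(t)=t^2-t+1,
\end{equation}
where $\Theta_h(t)$ is the product of the factors attached to the faces of $h$ other than the vertex $v^3$. The eigenvalues of $M$ on $\Hu(f_h)$ all come from $\Theta_h(-t)$.

\subsection{Elementary blocks}

\begin{lemma}\label{elementary}
The following polynomials are blocks, with the indicated groups and heights.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|c|}
\hline
&\text{block}&\text{group}&\text{height}\\ \hline
\mathrm{(a)}&v^3+z^{d-m}x^m+z^{d+1}&(\Z/m)^2&0\\
\mathrm{(b)}&v^3+z^{d-4}x^4+z^{d+2}v&\Z&0\\
\mathrm{(c)}&v^3+z^{d-2}x^2+z^{d+2}v&\Z&\infty\\
\mathrm{(d)}&v^3+z^{d-2}x^2+z^{d+2}v^2+z^{3d+8}&(\Z/2)^2&1\\
\mathrm{(e)}&v^3+z^{d-2}x^2+z^p,\quad p\in\{d+2,d+3\}&0&0\\ \hline
\end{array}
\]
In case {\rm(e)} one has $\Hu(f_h)=0$ and $\Theta_h(-t)=\Phi(t^p)$.
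\end{lemma}

\begin{proof}
All compact faces are simplices carrying only their vertices, so these polynomials are blocks.

(a) Since $6$ divides $d+1$, rescaling $x,v,u$ by powers of $z$ shows that $\psi_h$ is induced by $x\mapsto e^{2\pi i/m}x$ on the Milnor fiber of $x^m+v^3+u^2$. This is multiplication by $t$ on two copies of $\Z[t]/(1+t+\cdots+t^{m-1})$, which gives the group. Multiplication of $v$ by $e^{2\pi i/3}$ induces an isometry $\omega$ of $(H(f_h),L)$ with $1+\omega+\omega^2=0$. As $q$ is additive on $R_1$, we get $3q(a)=0$ for $a\in R_1$. So the height is $0$.

(b), (c) Put $p=d+2$, which is odd. Rescaling $x,v,u$ by $z^{(3p-2s)/(2m)}$, $z^{p/2}$, $z^{3p/4}$ shows that the order of $\psi_h$ is a power of $2$. So the group has no odd torsion. The triangle of $h$ has volume $1$, and
\[
\Theta_h(t)=(t^{3pm}-1)/(t^{3p}-1).
\]
For $m=2$ the lattice $\Hu$ has rank one and $M=1$ on it. The group is then $\Z$, and the height is infinite because $L$ is unimodular on $\Hu$.

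For $m=4$ the eigenvalues on $\Hu$ are $1,i,-i$. Thus $M\not\equiv1\bmod2$ on $\Hu$, and the group, which has rank one, is $\Z$ by~\eqref{double}. Hence $M$ has a single Jordan block on $\Hu/2\Hu$, of size three. A generator $a$ of $R_\infty$ is therefore congruent modulo $2$ to some $(M-1)a'$, and $L(a,a)\equiv L((M^{-1}-1)a,a')=0$. So the height is $0$.

(d) Put $p=d+2$ and $p'=3p+2$. The two triangles contribute $(t^{3p}-1)^2$ and $(t^{p'}-1)^4$. The three edges in coordinate planes contribute $(t^{3p}-1)^{-1}$, $(t^{p'}-1)^{-2}$, $(t^{p'}-1)^{-2}$, and the vertex $z^{p'}$ contributes $t^{p'}-1$. Hence
\[
\Theta_h(-t)=(t^{3p}+1)(t^{p'}+1).
\]
The group has order $|\Delta_{f_h}(1)|=4$, so it is $(\Z/2)^2$ by~\eqref{double}. The lattice $\Hu$ has rank two, and consequently $M\equiv1\bmod2$ on it.

Now add one more square and apply Proposition~\ref{assembly}(1) in $n+1$ variables. The monodromy $\psi_h$ becomes that of the curves $h(\cdot,\cdot,z)=0$. Rescaling $x$ and $v$ by integral powers of $z$ turns them into $x^2+v^3+v^2+z^2=0$. The monodromy is the square of a Dehn twist on a punctured torus, so
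\[
\coker(M+1\,|\,\Hu)\cong\Z_2\oplus\Z/2 .
\]
This is also the cokernel of the symmetric form $L+{}^tL$ on $\Hu$, which is therefore diagonal with entries $0$ and twice a unit. Thus $L(a,a)$ is odd for some $a\in\Hu$. The height is non-zero, and the group forces it to be $1$.

(e) Theorem~\ref{varchenko} gives
\[
\Theta_h(t)=\frac{t^{3p}-1}{t^p-1}\quad(p=d+2),\qquad
\Theta_h(t)=\frac{(t^{6p}-1)(t^p-1)}{(t^{3p}-1)(t^{2p}-1)}\quad(p=d+3).
\]
In both cases $\Theta_h(-t)=\Phi(t^p)$, so $\Delta_{f_h}(1)=\pm1$.
\end{proof}

\subsection{A hypergeometric family of surfaces}

Let $r\in\{5,7\}$, and put $\alpha=(r+1)/2$ and $\beta=(r-3)/2$. Thus $\alpha+\beta+1=r$ and $3\alpha+\beta=2r$. In this subsection $u$ is a single variable. Consider the surfaces
\[
Y:\quad u^2+Av^3+Bx^{2r}+Cx^2v^2+Ev=0,\qquad ABE\neq0 .
\]
The last two monomials have lower weight than the first three, so the family is locally trivial at infinity. For $Y$ smooth, $S:=H_2(Y)$ is free of rank $4r-2$, and it is the only non-zero reduced homology group.

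A singular point of $Y$ is a point with $u=0$, $xv\neq0$, and
\begin{equation}\label{nodes}
(Av^3,\,Bx^{2r},\,Ev,\,Cx^2v^2)\in\C^*\cdot(\alpha,\,1,\,\beta,\,-r).
\end{equation}
It is a node. Indeed, after dividing the part of the equation in $x,v$ by $x^2v^2$, its Hessian in logarithmic coordinates is a non-zero multiple of a positive definite matrix. By~\eqref{nodes}, singular surfaces occur only when
\[
y:=A^\alpha BE^\beta C^{-r}\quad\text{equals}\quad y_0:=\alpha^\alpha\beta^\beta(-r)^{-r}.
\]
The region $\Omega=\{|y|<|y_0|\}\subset(\C^*)^4$ has fundamental group $\Z^4$. Let $\ma,\mb,\mc,\me$ be the commuting automorphisms of $S$ obtained by turning $A,B,C,E$ once around the origin inside $\Omega$.

\begin{lemma}\label{surfaces}
There are commuting automorphisms $\sigma,\tau$ of $S$ such that
\[
\sigma^4=1,\qquad\ma=-\sigma\tau^\alpha,\qquad\mb=-\sigma^2\tau,\qquad\mc=\tau^{-r},\qquad\me=-\sigma\tau^\beta .
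\]
Moreover, there is an exact sequence of $\Z[\sigma,\tau^{\pm1}]$-modules
\[
0\longrightarrow\Z[\sigma,\tau^{\pm1}]/(\sigma^4-1,\,\Pi,\,\kappa)\longrightarrow S\longrightarrow\Z\longrightarrow0,
\]
where $\sigma=-1$ and $\tau=1$ on the last term, and
\[
\Pi=(1+\sigma^2\tau)(1+\sigma\tau^\beta)(1+\sigma\tau^\alpha),\qquad
\kappa=(\sigma-1)\,\frac{\Pi-\Pi|_{\tau=1}}{\tau-1}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The monodromy group.} Rotating $x$ and $v$ gives $\mb^{2r}\mc^2=1$ and $\ma^3\mc^2\me=1$. Rotating $u$ shows that $\ma\mb\mc\me$ is induced by $u\mapsto-u$. This involution acts as $-1$ on $S$, since the quotient of $Y$ is $\C^2$. Hence $\mb=-\ma^2\mc$ and $\ma=\me\mb^2$. Put
\[
\tau=\mc^{-1}\mb^{1-r},\qquad\sigma=-\me\tau^{-\beta}.
\]
Then $\tau^2=\mb^2$ and $\tau^r=\mc^{-1}$, and the stated relations follow.

One has $\sigma^r=-\me^r\mc^\beta$. The loop $\me^r\mc^\beta$ is trivialized by rotating $x,v,u$ through $\frac34,\frac r2,\frac{3r}4$ turns. As $r$ is odd, $\sigma$ is induced by an automorphism $(x,v,u)\mapsto(\pm ix,-v,\pm iu)$, which acts on every member of the family. This automorphism has one fixed point on $Y$ and its square has three. By the Lefschetz formula, the eigenspaces $S_\chi\subset S\otimes\C$ of $\sigma$ satisfy
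\begin{equation}\label{dimensions}
\dim S_{1}=\dim S_{-1}=r,\qquad\dim S_{i}=\dim S_{-i}=r-1 .
\end{equation}

\emph{Step 2. The relation $\Pi=0$.} We use the differential equations of Gel'fand, Kapranov, and Zelevinsky~\cite{GKZ89}; relations of the resulting kind appear in~\cite{BH06}. The forms $x^av^b\,dx\wedge dv/u$ with $a,b\geq0$ span $H^2(Y;\C)$. Let $I$ be a period of one of them. By homogeneity under the three rescalings above,
\[
I=A^{\gamma_A}B^{\gamma_B}E^{\gamma_E}C^{\gamma_C}J(y)
\]
for some constants $\gamma_A,\gamma_B,\gamma_E,\gamma_C$. Differentiating the residue integral and using $(v^3)^\alpha x^{2r}v^\beta=(x^2v^2)^r$, we get $\partial_A^\alpha\partial_B\partial_E^\beta I=\partial_C^rI$. This is an equation of order $r$ for $J$. It has a regular singularity at $y=0$, with indicial polynomial
\[
(\vartheta+\gamma_B)\prod_{l=0}^{\alpha-1}(\alpha\vartheta+\gamma_A-l)\prod_{l=0}^{\beta-1}(\beta\vartheta+\gamma_E-l).
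\]
By the Cayley--Hamilton theorem, its local monodromy $\mathcal T$ satisfies
\[
(1-e^{2\pi i\gamma_B}\mathcal T)(1-e^{2\pi i\gamma_A}\mathcal T^\alpha)(1-e^{2\pi i\gamma_E}\mathcal T^\beta)=0 .
\]
Thus $\Pi=(1-\mb)(1-\ma)(1-\me)$ annihilates all periods, and hence it annihilates $S$.

\emph{Step 3. The vanishing cycles.} Fix $A=B=E=1$ and let $C$ vary in $\C$. The total space $\mathcal Y\subset\C^4$ is smooth. By~\eqref{nodes} there are $r$ singular fibers, all with the same value of $|C|$, and each has four nodes permuted cyclically by $\sigma$. Join them to a base point with $|C|$ large by paths that run along a large circle and then radially. Let $S'\subset S$ be the span of the resulting vanishing cycles. Then $S'$ is the kernel of the surjection $S\to H_2(\mathcal Y)$, and so it is invariant under $\ma,\mb,\mc,\me$.

By~\eqref{nodes}, the pairs formed by a singular surface and one of its nodes are parametrized by the connected space $(\C^*)^3$. Moving such a pair and increasing $|C|$ radially gives a path in $\Omega$. So any two of the vanishing cycles differ, up to sign, by the monodromy of a loop in $\Omega$. Hence $S'$ is a cyclic $\Z[\sigma,\tau^{\pm1}]$-module.

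Let us compute $H_2(\mathcal Y)$. The divisor $\{xv=0\}\subset\mathcal Y$ has three components, and its complement is $(\C^*)^2\times\C$. Let $D$ be its smooth part. Removing its singular line from $\mathcal Y$ does not affect $H_1$ or $H_2$, so the Gysin sequence reads
\[
H_1(D)\longrightarrow H_2((\C^*)^2)\longrightarrow H_2(\mathcal Y)\longrightarrow H_0(D)=\Z^3\longrightarrow H_1((\C^*)^2)=\Z^2 .
\]
The last map is onto, since $x$ and $v$ vanish to order one on their components. The first map is onto too, since the tube over the circle $|x|=1$ in $\{v=0,\,u=ix^r\}$ generates $H_2((\C^*)^2)$. Therefore $S/S'\cong\Z$. The Picard--Lefschetz formula shows that $\mc$ acts trivially on this quotient, and so does $\tau$ because $r$ is odd.

\emph{Step 4. The annihilator of $S'$.} Write $\Pi_\chi\in\C[\tau]$ for the value of $\Pi$ at $\sigma=\chi$. It is monic of degree $r$, and the product of its roots is $-1$. The space $S'_\chi$ is cyclic, so the characteristic polynomial of $\tau$ on it divides $\Pi_\chi$.

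The four vanishing cycles of a singular fiber are orthogonal and span the regular representation of $\langle\sigma\rangle$. So the monodromy around that fiber acts on each $S'_\chi$ as a reflection, and $\det(\mc\,|\,S'_\chi)=(-1)^r=-1$. Since $\det(\tau\,|\,S'_\chi)$ lies in $\Q(i)$ and $r$ is odd, this determinant is $-1$ as well. Consequently, whenever $\dim S'_\chi=r-1$, the missing root of $\Pi_\chi$ is $1$.

By~\eqref{dimensions} and Step 3, $\dim S'_\chi=r-1$ holds for $\chi=\pm i$ and for exactly one of $\chi=\pm1$. As $\Pi_1(1)=8$, that one is $\chi=-1$. So $\sigma=-1$ on $S/S'$, and the minimal polynomial of $\tau$ on $S'_\chi$ is $\Pi_1$ for $\chi=1$ and $\Pi_\chi/(\tau-1)$ otherwise.

It follows that $\kappa$ annihilates $S'$. Conversely, work modulo $\sigma^4-1$ and take an element of the annihilator. Modulo $\Pi$ it is a polynomial in $\tau$ of degree less than $r$. This polynomial vanishes at $\sigma=1$, so its coefficient of $\tau^{r-1}$ is divisible by $\sigma-1$. Subtracting a multiple of $\kappa$ leaves a polynomial of degree less than $r-1$ that annihilates every $S'_\chi$, and such a polynomial is zero.
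\end{proof}

\subsection{Blocks of finite height}

Let $\ell\geq2$ and write $2^\ell=4j$. Take $r=7$ if $j=1$, and $r=5$ otherwise. Assume $d>2r$ and put $s=d-2r$, which is odd. Choose large integers $p$ and $w$ such that
\begin{equation}\label{exponents}
s+\beta p-rw=j,\qquad w\text{ is even},\qquad p\equiv3\bmod4 .
\end{equation}
This is possible. For even $w$ the equation gives an integer $p$, which is odd if $r=5$. Increasing $w$ by $2$ increases $p$ by $10$ if $r=5$, and by $7$ if $r=7$.

\begin{prop}\label{finite}
The polynomial $h=v^3+z^sx^{2r}+z^wx^2v^2+z^pv$ is a block with group $\Z\oplus(\Z/2^\ell)^2$ and height $\ell$.
\end{prop}

\begin{proof}
\emph{Step 1. The Newton diagram.} The exponents in $(x,v,z)$ are
\[
\mathbf A=(0,3,0),\qquad\mathbf B=(2r,0,s),\qquad\mathbf C=(2,2,w),\qquad\mathbf E=(0,1,p),
\]
and $r\mathbf C=\alpha\mathbf A+\mathbf B+\beta\mathbf E-(0,0,j)$. For $p$ large, $\mathbf C$ lies inside the cone over the triangle $\mathbf{ABE}$ and below this triangle. After dividing the last coordinate by $p$, the four points tend, as $p\to\infty$, to a plane with positive normal vector $(\frac1{2r},\frac13,\frac23)$. So for $p$ large the diagram consists of the triangles $\mathbf{CAE}$, $\mathbf{CAB}$, $\mathbf{CBE}$, and $h$ is a block. The determinants of these triangles are
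\[
\nu_1=6p,\qquad\nu_2=6(rw-s),\qquad\nu_3=2(s+2rp-rw),
\]
all congruent to $2$ modulo $4$.

We claim that the three triangles have volume $1$. The last entries of their cross products are, up to sign, $4$, $2r-6$, and $2r+2$. So only the prime $2$ has to be considered, together with the prime $3$ for $\mathbf{CBE}$ when $r=5$. Modulo $2$ the point $\mathbf C$ is zero and $\mathbf A,\mathbf B,\mathbf E$ are pairwise independent. Modulo $3$ and for $r=5$, the vectors $\mathbf C-\mathbf E=(2,1,*)$ and $(\mathbf C-\mathbf B)+(\mathbf C-\mathbf E)\equiv(0,0,-j)$ are independent. This proves the claim. The only edge in a coordinate plane is $\mathbf{AE}$, so
\[
\Theta_h(t)=\frac{(t^{\nu_1}-1)(t^{\nu_2}-1)(t^{\nu_3}-1)}{t^{3p}-1}.
\]
By~\eqref{theta}, the characteristic polynomial of $M$ on $\Hu=\Hu(f_h)$ is
\begin{equation}\label{rankfive}
(t-1)^3(t+1)^2 .
\end{equation}

\emph{Step 2. The group.} The surfaces $Y_z$ have $y=z^j$, so their coefficients lie in $\Omega$ for small $z$. By Lemma~\ref{surfaces} and~\eqref{exponents},
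\[
\psi_h=\mb^s\mc^w\me^p=(-1)^{s+p}\sigma^{2s+p}\tau^j=\sigma\tau^j .
\]
This acts as $-1$ on $S/S'$. Hence $G=\coker(\psi_h-1)$ contains with index $2$ the group
\[
G'=\Z[\tau^{\pm1}]/(\sigma^4-1,\,\Pi,\,\kappa),\qquad\text{where now }\sigma=\tau^{-j}.
\]
Put $\omega=-\tau$ and $\delta=\omega-1$. Then $\sigma^4=\omega^{-4j}$, and
\[
\Pi=\begin{cases}(1-\omega^{1-2j})(1-\omega^{1-j})(1-\omega^{3-j})&r=5,\\ (1-\omega^{-1})(1-\omega)(1-\omega^3)&r=7.\end{cases}
\]
All these exponents are odd, hence prime to $4j$. So $\Pi$ and $\delta^3$ generate the same ideal modulo $\sigma^4-1$. Modulo $\delta^3$ one has
\[
\sigma^4-1\equiv-4j\,\delta+2j(4j+1)\,\delta^2 .
\]
The identity $(\tau-1)\kappa=(\sigma-1)\Pi-(\sigma+1)(\sigma^4-1)$ shows that $\kappa=(\sigma+1)(\sigma^4-1)/(2+\delta)$ in $\Q[\delta]/(\delta^3)$. That is,
\[
\kappa\equiv(\sigma^4-1)+2j(j+1)\,\delta^2\quad(r=5),\qquad\kappa\equiv-2\,\delta^2\quad(r=7).
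\]
The ideal also contains $\delta(\sigma^4-1)\equiv-4j\delta^2$, and $j+1$ is odd for $r=5$. In both cases, therefore,
\[
G'=\Z[\delta]/(4j\delta,\,2j\delta^2,\,\delta^3)\cong\Z\oplus\Z/4j\oplus\Z/2j .
\]
The torsion $\Gamma\oplus\Gamma$ of $G$ contains that of $G'$ with index at most $2$. As $8j^2$ is not a square, $\Gamma$ has order $4j$. It has an element of order $4j$, so $G\cong\Z\oplus(\Z/4j)^2$.

\emph{Step 3. The monodromy modulo $2$.} By the proof of Proposition~\ref{assembly}, $\Hu$ can be computed from the open book of $h+u^2$ on the tube. Turning the coefficient of $z^wx^2v^2$ once around the origin gives a loop of blocks, to which Steps 1 and 2 of that proof apply uniformly. This loop defines an automorphism $U$ of $\Hu$ that commutes with $M$.

Let the circle act on the tube with weights $(3p-2s,\,2pr,\,4r,\,3pr)$ on $(x,v,z,u)$. The monomial $z^wx^2v^2$ has degree $6pr-4j$, and all the other monomials of $h+u^2$ have degree $6pr$. Hence $M^{6pr}=U^{\pm4j}$.

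Consider $\overline H=\Hu/2\Hu$, of dimension $5$, and the operators $N=M-1$ and $N'=U^{\pm j}-1$ on it. Then $N$ is nilpotent, and $\dim\ker N=3$ by Step 2. Since $3pr$ is odd, $N'^{\,4}=M^{6pr}-1$ is $N^2$ times an invertible polynomial in $N$. Suppose that $N^2\neq0$. Then $N'$ is nilpotent with $N'^{\,4}\neq0$, so it has a single Jordan block. The operator $N$ commutes with $N'$ and is thus a polynomial in $N'$. Its kernel has dimension $3$, so it is divisible by $N'^{\,3}$, which contradicts $N^2\neq0$. We conclude that $N^2=0$.

\emph{Step 4. The height.} The form $L$ is symmetric on $\ker N$, and its radical there is $\ker N\cap\im N=\im N$, of dimension $2$. So $L$ induces a non-degenerate form on the line $\ker N/\im N$. Hence $L(a,a)=1$ for some $a\in\ker N$, and the height is not $0$.

On the other hand, $R_\infty=\ker(M-1)$ has rank one, while the eigenvalue $1$ is multiple by~\eqref{rankfive}. A generator $a$ of $R_\infty$ is therefore of the form $(M-1)a'$ over $\Q$, and $L(a,a)=L((M^{-1}-1)a,a')=0$. So the height is finite. The only value allowed by the group is $\ell$.
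\end{proof}

\subsection{The realization theorem}

\begin{theo}\label{main}
Let $k\geq2$ and let $K$ be a closed $(2k-1)$-connected smooth manifold of dimension $4k+1$ that bounds a parallelizable manifold. Write $K=\partial W(Q)$, and assume that one of the following conditions holds.
\begin{enumerate}
\item $K$ is not a rational homology sphere.
\item $Q$ has height $0$ or $1$.
\end{enumerate}
Then $K$ is diffeomorphic to the link of an isolated hypersurface singularity in $\C^{2k+2}$, which can be taken of the form~\eqref{equation}.
\end{theo}

\begin{proof}
Let $\ell$ be the height of $Q$. By hypothesis, $\rk G(Q)\geq1$ if $\ell\geq2$. By~\eqref{double} and the remarks following it, we can write
\[
G(Q)\cong G_0\oplus\Z^{b'}\oplus\bigoplus_i(\Z/m_i)^2,\qquad
G_0=\begin{cases}0&\ell=0,\\(\Z/2)^2&\ell=1,\\\Z\oplus(\Z/2^\ell)^2&2\leq\ell<\infty,\\\Z&\ell=\infty,\end{cases}
\]
for suitable $b'\geq0$ and $m_i\geq2$.

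From Lemma~\ref{elementary} take one block (a) for each $m_i$, then $b'$ blocks (b), and one block (e). If $\ell\geq1$, add one block with group $G_0$ and height $\ell$. This is the block (d) for $\ell=1$, the block (c) for $\ell=\infty$, and the block of Proposition~\ref{finite} otherwise. The multiplicities of these blocks do not depend on $d$, so we can choose $d\equiv5\bmod6$ larger than their sum. Let $f$ be the polynomial~\eqref{equation}.

By Proposition~\ref{assembly}, $f$ has an isolated singularity, $G(f)\cong G(Q)$, and $Q(f)$ has height $\ell$. For $\ell\geq1$, Lemma~\ref{normal} finishes the proof.

For $\ell=0$ we use the two choices of the block (e). Passing from $p=d+2$ to $p=d+3$ leaves $(\Hu(f),L)$ unchanged. It multiplies $\Delta'_f(t)$ by $\Phi(t^{d+3})/\Phi(t^{d+2})$, which takes the value $1$ at $t=1$ and the value $1/3$ at $t=-1$. By Lemma~\ref{levine} the two choices give different Arf invariants. One of them is that of $Q$, and Lemma~\ref{normal} applies again.
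\end{proof}

\section{Applications and Examples}\label{app}

The hypotheses of Theorem~\ref{main} can often be checked without knowing $q$.

\begin{cor}\label{cor}
Let $k\geq2$, and let $K$ and $K'$ be closed $(2k-1)$-connected $(4k+1)$-manifolds that bound parallelizable manifolds.
\begin{enumerate}
\item If $H_{2k}(K)$ has no element of order $4$, or if $k=3$, then $K$ is the link of an isolated hypersurface singularity.
\item If $K'$ is not a rational homology sphere, then $K\#K'$ is such a link. In particular, $K\#(S^{2k}\times S^{2k+1})$ always is.
\item An abelian group is the $2k$-th homology group of such a link if and only if it has the form $\Z^b\oplus\Gamma\oplus\Gamma$ with $\Gamma$ finite.
\end{enumerate}
\end{cor}

\begin{proof}
If $G(Q)$ is finite and has no element of order $4$, then the height is at most $1$. For $k=3$ the bundle $TS^7$ is trivial, so $W(Q)$ does not depend on $q$ and we may choose $q$ of height $0$. This proves (1). Part (2) is immediate. Part (3) follows from~\eqref{double}, since every such group comes from a lattice of height $0$.
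\end{proof}

In particular, all three candidates with homology $\Z^b$ in~\cite[Th.~2]{BG06} are links, for every $b\geq1$. Our equations are not weighted homogeneous, so they say nothing about the Sasakian metrics considered there.

\begin{ex}
Let $m\geq2$ and let $d>m$ with $d\equiv5\bmod6$. By Lemma~\ref{elementary}(a), the link of
\[
x^d+z^{d-m}x^m+z^{d+1}+v^3+u_1^2+\cdots+u_{2k-1}^2
\]
is a rational homology sphere with $H_{2k}=(\Z/m)^2$.
\end{ex}

\begin{ex}
For $\ell=2$ take $d=17$, $s=3$, $w=24$, and $p=83$. Then~\eqref{exponents} holds. The three triangles have the positive normal vectors $(35,166,4)$, $(69,330,8)$, $(139,666,16)$, so $p$ is large enough for the proof of Proposition~\ref{finite}. We obtain
\[
f=x^{17}+z^3x^{14}+v^3+z^{24}x^2v^2+z^{83}v+u_1^2+u_2^2+u_3^2,
\]
whose characteristic polynomial is
\[
\Delta_f(t)=\Phi(t)\,\Phi(t^{17})^2\,\frac{(t^{498}-1)(t^{990}-1)(t^{1994}-1)}{t^{249}+1}.
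\]
The Milnor number is $3303$. The link is the $9$-manifold $\partial W(Q_2)\#(S^4\times S^5)$, where $Q_\ell$ denotes the plane with $\lambda(e_1,f_1)=2^\ell$ and $q(e_1)=q(f_1)=1$.
\end{ex}

\section{Why a Free Summand? Rational Homology Spheres}\label{why}

The blocks of Proposition~\ref{finite} reach every finite height $\ell\geq2$ with only the eigenvalues $\pm1$ on $\Hu$. Without a free summand in the homology, this is impossible once $\ell$ is large.

\begin{prop}
Let $f$ be an isolated singularity in $n=2k+2$ variables whose link is a rational homology sphere, and suppose that $Q(f)$ has height $\ell\geq1$. Then the monodromy has an eigenvalue of order $2^c$ with $c\geq2\ell/n$.
\end{prop}

\begin{proof}
Choose $a\in\Hu$ with $Ma\equiv a\bmod2^\ell$ and $L(a,a)$ odd, and put $c_i=L(M^ia,a)$. Then $c_1=c_0$ and
\[
2c_i-c_{i+1}-c_{i-1}=L\big(M^i(M-1)a,\,(M-1)a\big)\equiv0\bmod4^\ell .
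\]
So $c_i\equiv c_0\bmod4^\ell$ for all $i$. If $\Psi$ is the minimal polynomial of $M$ on $\Hu$, then $0=L(\Psi(M)a,a)\equiv\Psi(1)\,c_0$, and hence $4^\ell$ divides $\Psi(1)$.

Since $1$ is not an eigenvalue, $\Psi$ is a product of cyclotomic polynomials of orders $2,4,\ldots,2^c$, where $2^c$ is the largest order that occurs. Each of them takes the value $2$ at $t=1$, and each appears at most $n$ times by the monodromy theorem. Thus $2\ell\leq nc$.
\end{proof}

\begin{center}
\begin{large}
\textbf{Conclusion and Open Questions}
\end{large}
\end{center}

In dimensions $4k+1\geq9$, Milnor's two conditions characterize the links of isolated hypersurface singularities among the manifolds that are not rational homology spheres. Any further restriction must concern rational homology spheres of height at least $2$ and of dimension other than $13$. The simplest of these are the manifolds $\partial W(Q_\ell)$ with $\ell\geq2$. We do not know whether they are links, and we have no obstruction to offer beyond the proposition above.

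\end{document}
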